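\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\begin{document}

\title{A Short Proof of the $O^*(1.2312^n)$ Bound for TSP in Degree-$3$ Graphs via Cycle Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{TSP in Degree-$3$ Graphs via Cycle Rank}
\institute{}
\maketitle

\begin{abstract}
Xiao and Nagamochi proved that the traveling salesman problem on an $n$-vertex graph of maximum degree $3$ can be solved in $O^*(1.2312^n)$ time and polynomial space. We give a short, self-contained proof of their theorem. We measure the graph of undecided edges by its number of vertices plus four times its cycle rank. This measure cannot grow when edges are decided, and one counting lemma gives its decrease in every branch. The algorithm has two reduction rules and never contracts or replaces a subgraph.

\vspace{3mm}\noindent {\bf Key words.} Traveling Salesman Problem, Exact Exponential Algorithm, Cubic Graph, Cycle Rank, Measure and Conquer
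\end{abstract}

\section{Introduction}

The traveling salesman problem (TSP) asks for a cheapest Hamiltonian cycle in a graph with edge costs. Dynamic programming solves it in $O^*(2^n)$ time~\cite{Bellman,HeldKarp}, and much better bounds are known for degree-$3$ graphs, that is, graphs of maximum degree $3$. For these graphs, Eppstein~\cite{Eppstein} gave a polynomial-space algorithm with running time $O^*(1.260^n)$. Iwama and Nakashima~\cite{IN} announced $O^*(1.251^n)$. Li\'skiewicz and Schuster~\cite{LS} found errors in that analysis and proved $O^*(1.2553^n)$. Xiao and Nagamochi~\cite{XN} reached $O^*(2^{3n/10})=O^*(1.2312^n)$, which to our knowledge is still the best bound in polynomial space. With exponential space, dynamic programming over path decompositions is faster, both for TSP~\cite{BCKN} and for randomized Hamiltonicity testing~\cite{CKN,Gaspers}; see also the overview in~\cite{KM}.

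The proof in~\cite{XN} decomposes the undecided edges into circuits and blocks, replaces small subgraphs behind $3$- and $4$-edge cuts by gadgets, and gives a separate weight to certain critical components. It then tracks the direct and indirect benefit of each block, and ends with a quasiconvex program in thirteen branch vectors. (We refer to the arXiv version throughout.)

In this paper we prove the same theorem without these tools. The proof has two main steps. First, we write the measure in terms of cycle rank, so that its decrease can be read off from the set of vertices at which a branch decides all edges (Lemma~\ref{lem:drop}). Second, a short extremal argument shows that the natural two-way branching is fast enough unless there is a $4$-cycle or a $6$-cycle of a specific form (Lemma~\ref{lem:hard}). We then branch on that cycle directly.

Several ingredients come from earlier work. The use of forced edges, the special role of $4$-cycles and Lemma~\ref{lem:base} are due to Eppstein~\cite{Eppstein}. The method of analysis is measure and conquer~\cite{FGK}. From~\cite{XN} we take the two reduction rules and the idea of branching near a smallest piece behind a $2$-edge cut. The exchange argument in our Case~4.3 is a special case of their $4$-cut reduction. Our measure is also close to theirs: up to scaling, it results from using their vertex weights and giving every component other than a $4$-cycle the weight that they reserve for critical ones.

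\section{Preliminaries}

Let $G=(V,E)$ be a degree-$3$ graph with $n$ vertices and arbitrary edge costs. The algorithm only adds, subtracts and compares costs, and $O^*$ hides factors polynomial in the input size. We may assume $n\ge3$. Among parallel edges we keep only a cheapest one, so $G$ is simple.

An edge \emph{leaves} a vertex set $X$ if exactly one of its ends is in $X$. For $\emptyset\ne X\ne V$, the edges leaving $X$ form a \emph{cut}. A \emph{bridge} is an edge that lies on no cycle. The \emph{cycle rank} of a graph $K$ with $c$ components is
\[ r(K)=|E(K)|-|V(K)|+c. \]
Deleting an edge on a cycle lowers $r$ by one, while deleting a bridge or an isolated vertex does not change it. Hence $r$ is nonnegative and does not increase on passing to a subgraph. It is also additive over components.

\subsection{Forced TSP and $U$-components}

An \emph{instance} $(G,F)$ consists of $G$ and a set $F\subseteq E$ of \emph{forced} edges. A \emph{tour} is a Hamiltonian cycle that contains $F$, and we seek a cheapest tour. To solve TSP, we fix a vertex and solve $(G,\{e\})$ for each of the at most three edges $e$ at that vertex. Thus we always have $F\ne\emptyset$.

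Let $U=E\setminus F$ be the set of \emph{unforced} edges. To \emph{decide} an unforced edge is either to force it or to delete it from $G$. A vertex is \emph{finished} if it meets no unforced edge. A \emph{$U$-component} is a component of $(V,U)$ with at least one edge.

\subsection{Branch vectors}

A branching has \emph{vector} $(a_1;\dots;a_k)$ if it has $k$ branches and the $i$-th branch either is discarded as infeasible or lowers the measure by at least $a_i$. We call the vector \emph{good} if $\sum_i2^{-a_i/10}\le1$. We need six vectors:
\begin{equation}\label{eq:good}
\begin{gathered}
(10;10),\qquad (8;14),\qquad (6;16),\qquad (4;21),\\
(20;20;20;20),\qquad (20;25;25;25;25).
\end{gathered}
\end{equation}
The following upper bounds show that all six are good.
\[
\setlength{\arraycolsep}{4pt}
\begin{array}{c|ccccccccc}
a&4&6&8&10&14&16&20&21&25\\ \hline
2^{-a/10}\le&0.76&0.66&0.58&0.5&0.38&0.33&0.25&0.24&0.18
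\end{array}
\]

\section{Reductions}

\subsection{Two rules and reduced instances}

We \emph{discard} an instance if $G$ is not $2$-edge-connected or some vertex meets three forced edges, since it then has no tour. Otherwise we use two rules.
\begin{description}
\item[R1.] If an unforced edge lies in a cut of exactly two edges, force it.
\item[R2.] If $e$ is a bridge of $(V,U)$, let $X$ be the vertex set of a component of $(V,U\setminus\{e\})$ that contains an end of $e$. Force $e$ if an odd number of forced edges leave $X$, and delete $e$ otherwise.
\end{description}
A tour uses a positive even number of edges from every cut, and in R2 the only unforced edge leaving $X$ is $e$. So both rules preserve the set of tours. To \emph{reduce} an instance, we apply the rules until the instance is discarded or neither rule applies. In the latter case it is \emph{reduced}. This takes polynomial time.

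\begin{lemma}\label{lem:reduced}
A reduced instance has the following properties.
\begin{enumerate}
\item[\rm(i)] No $U$-component has a bridge. Each vertex of a $U$-component is either a \emph{$2$-vertex}, with two unforced edges and one forced edge, or a \emph{$3$-vertex}, with three unforced edges. Every finished vertex meets exactly two forced edges.
\item[\rm(ii)] A vertex is finished if it has degree $2$ in $G$, or meets two forced edges, or lies on no cycle of unforced edges.
\item[\rm(iii)] If $A$ is a nonempty set of vertices of a $U$-component $H$ and at most two edges of $H$ leave $A$, then $A$ contains a $2$-vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
By R2, every unforced edge lies on a cycle of unforced edges, so no vertex meets exactly one unforced edge. By R1, both edges at a vertex of degree $2$ are forced. As the instance was not discarded, (i) and (ii) follow.

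For (iii), suppose that $A$ consists of $3$-vertices. Then no forced edge meets $A$, and $A\ne V$ because $F\ne\emptyset$. The cut of $A$ has at most two edges, all unforced. So the instance would be discarded or R1 would apply.\qed
\end{proof}

\subsection{A solvable case}

If a $U$-component of a reduced instance is a cycle, then all its vertices are $2$-vertices. Every tour therefore meets it in a perfect matching of the cycle.

\begin{lemma}[Eppstein~\cite{Eppstein}]\label{lem:base}
A reduced instance in which every $U$-component is a $4$-cycle can be solved in polynomial time.
\end{lemma}

\begin{proof}
Add to $F$ the cheaper perfect matching of each $4$-cycle. This gives a spanning union $T$ of disjoint cycles. To \emph{switch} a $4$-cycle is to take its other matching instead, at a nonnegative extra cost. Form a multigraph $\Gamma$ whose vertices are the cycles of $T$. Each $4$-cycle gives an edge of $\Gamma$, weighted by its extra cost, between the cycles that contain its two matching edges.

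Every tour arises from $T$ by switches, and these must form a connected spanning subgraph of $\Gamma$. Conversely, a switch whose two edges lie on different cycles merges those cycles. Hence performing the switches of a spanning tree of $\Gamma$ one at a time yields a tour. So there is no tour if $\Gamma$ is disconnected, and otherwise a minimum spanning tree of $\Gamma$ gives a cheapest tour.\qed
\end{proof}

\section{The measure}

For a graph $K$, put $\varphi(K)=|V(K)|+4\,r(K)$. The \emph{measure} of a reduced instance is
\[ \mu=\sum_H\varphi(H), \]
where $H$ ranges over the $U$-components that are not $4$-cycles. Like $r$, the function $\varphi$ is additive over components and monotone under taking subgraphs. Since $G$ is connected and has at most $3n/2$ edges,
\begin{equation}\label{eq:start}
0\le\mu\le\varphi(G)\le n+4(n/2+1)=3n+4.
\end{equation}

Fix a reduced instance and a $U$-component $H$ that is not a $4$-cycle. A \emph{child} is a reduced instance obtained by deciding some edges and then reducing. A child \emph{clears} a set $S\subseteq V(H)$ if, in the child, each vertex of $S$ is finished or lies in a $U$-component that is a $4$-cycle. We call $S$ \emph{tight} if every component of $H-S$ is joined to $S$ by exactly two edges of $H$.

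\begin{lemma}\label{lem:drop}
In a child in which some edge of $H$ has been decided, $\mu$ is lower by at least $4$. In a child that clears a nonempty set $S\subseteq V(H)$ containing exactly $t$ $3$-vertices of $H$, it is lower by at least
\[ |S|+4+4\lceil t/2\rceil, \]
and by at least $4$ more than this if $t$ is even and $S$ is not tight.
\end{lemma}

\begin{proof}
Every $U$-component of the child is a bridgeless subgraph of an old $U$-component. Those inside an old component $H'\ne H$ together contribute no more than $H'$ did. This follows from the monotonicity of $\varphi$ or, if $H'$ is a $4$-cycle, from the fact that $H'$ is its only bridgeless subgraph with an edge.

If an edge $e$ of $H$ has been decided, the components inside $H$ form a subgraph of $H-e$. Since $e$ is not a bridge, $\varphi(H)-\varphi(H-e)=4$.

If $S$ is cleared, the components inside $H$ that count towards $\mu$ form a subgraph of $H-S$. So $\mu$ drops by at least $|S|+4\,(r(H)-r(H-S))$. Let $H-S$ have $c$ components, joined to $S$ by $d_1,\dots,d_c$ edges. Each $d_i\ge2$, because $H$ is connected and bridgeless. The degrees in $H$ of the vertices of $S$ add up to $2|S|+t$, so exactly $|S|+t/2+\sum_i d_i/2$ edges of $H$ meet $S$. Therefore
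\[ r(H)-r(H-S)=1+\frac t2+\sum_{i=1}^c\frac{d_i-2}{2}. \]
The left side is an integer. It is at least $1+t/2$, and strictly larger if $S$ is not tight. Both bounds follow.\qed
\end{proof}

Lemma~\ref{lem:reduced}(ii) will tell us which vertices a branch clears. In particular, in any child, \emph{both ends of a deleted edge are finished, and a $2$-vertex is finished once one of its unforced edges has been decided}.

\section{The algorithm}

Let $H$ be a $U$-component of a reduced instance. A \emph{thread} is a path $uz_1\cdots z_kw$ in $H$, with $k\ge1$, whose inner vertices are $2$-vertices and whose ends are $3$-vertices. If $H$ is not a cycle, every $2$-vertex lies on a unique thread. (The two ends cannot coincide, since the third edge at that vertex would be a bridge.) A tour contains exactly one of the two unforced edges at each $2$-vertex, so the edges of a thread are alternately used and omitted.

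A thread is \emph{hard} if it has exactly two inner vertices and its four vertices form a tight set. Hard threads are the only ones on which we cannot afford to branch.

\begin{lemma}\label{lem:hard}
Suppose that $H$ is not a cycle and all its threads are hard. Then some thread has adjacent ends, or two threads have the same ends.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:reduced}(iii) with $A=V(H)$, there is a thread. Assume that no thread has adjacent ends. Then four edges of $H$ leave each thread $P$. By tightness, $H-V(P)$ has exactly two components, which we call the \emph{sides} of $P$.

Choose a thread $P$ and a side $A$ of $P$ so that $A$ has as few vertices as possible. Let $u,w$ be the ends of $P$, and let $A'$ be its other side. By Lemma~\ref{lem:reduced}(iii), $A$ contains a $2$-vertex, which lies on a thread $Q$. As $A$ is attached only to the $3$-vertices $u$ and $w$, we have $V(Q)\subseteq V(A)\cup\{u,w\}$. If $Q$ contains both $u$ and $w$, we are done.

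Suppose instead that $w\notin V(Q)$, say. We claim that $H-V(A)-V(Q)$ is connected. If $u\notin V(Q)$, this graph consists of $P$ and $A'$, and the claim is clear. If $u\in V(Q)$, it consists of $P-u$ and $A'$. In this case $u$ has an edge into $A$, so one of the two edges leaving $A'$ goes to $w$, and the claim again holds. Hence one side of $Q$ contains this whole graph. The other side lies in $A-V(Q)$, contrary to the choice of $A$.\qed
\end{proof}

The algorithm is recursive and has three steps.
\begin{enumerate}
\item Reduce the instance. If it is discarded, report that there is no tour.
\item If every $U$-component is a $4$-cycle, solve the instance by Lemma~\ref{lem:base}.
\item Otherwise choose a $U$-component $H$ that is not a $4$-cycle. Branch as in the first applicable case of Section~\ref{sec:analysis}, and return the cheapest tour found, if any.
\end{enumerate}

\section{The Analysis}\label{sec:analysis}

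We describe each branching together with its vector. All decreases of $\mu$ come from Lemma~\ref{lem:drop}.

\subsection{Cycles and single threads}

\noindent{\bf Case 1.} $H$ is a cycle, of length $\ell\ne4$. If $\ell$ is odd, there is no tour. Otherwise $\ell\ge6$, and we branch on the two perfect matchings of $H$. Each branch clears $V(H)$ and lowers $\mu$ by at least $\ell+4$. This gives $(10;10)$.

\medskip\noindent{\bf Case 2.} $H$ has a thread $uz_1\cdots z_kw$ that is not hard. We branch on the two ways of alternately forcing and deleting its edges. Both branches clear the $k$ inner vertices.

If $k$ is odd, each branch deletes one end edge of the thread and so also clears $u$ or $w$. The decrease is at least $(k+1)+4+4\ge10$, which gives $(10;10)$.

If $k$ is even, one branch forces both end edges and lowers $\mu$ by at least $k+4$. The other deletes both, so it clears the whole thread and lowers $\mu$ by at least $(k+2)+4+4$. For $k\ge4$ this gives $(8;14)$. For $k=2$ the vertex set of the thread is not tight, so the second branch gains another $4$, and we get $(6;16)$.

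\medskip\noindent{\bf Case 3.} All threads are hard, and some thread $uz_1z_2w$ has adjacent ends. Two edges of $H$ leave the $4$-cycle $uz_1z_2w$, one at $u$ and one at $w$. A tour that omits the one at $u$ uses $uw$ and $uz_1$, hence $z_2w$, and so it omits the one at $w$. The converse holds by symmetry. We therefore either force both edges or delete both.

Forcing them makes the $4$-cycle a $U$-component, and deleting them finishes its vertices. Either way the four vertices are cleared, and $\mu$ drops by at least $4+4+4=12$. This is better than $(10;10)$.

\subsection{Two threads with the same ends}

By Lemma~\ref{lem:hard}, only one case remains.

\medskip\noindent{\bf Case 4.} All threads are hard, none has adjacent ends, and two threads $uz_1z_2w$ and $uy_1y_2w$ form a $6$-cycle $X$. Let $uu'$ and $ww'$ be the two edges of $H$ that leave $X$ (see Fig.~\ref{fig:hex}). A tour that omits $uu'$ uses $uz_1$ and $uy_1$, hence $z_2w$ and $y_2w$, and so it omits $ww'$. The converse holds by symmetry. We thus have a \emph{forcing branch}, which forces both $uu'$ and $ww'$, and a \emph{deleting branch}, which deletes both. The deleting branch clears
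\[ S=V(X)\cup\{u',w'\}. \]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85,
  v/.style={circle,fill,inner sep=1.4pt},
  b/.style={circle,draw,fill=black!10,minimum size=7mm}]
\foreach \s/\x in {a/0,b/6.6}{
 \begin{scope}[xshift=\x cm]
  \node[v,label=above:$u$]   (u\s)  at (0,1.2) {};
  \node[v,label=below:$w$]   (w\s)  at (0,-1.2) {};
  \node[v,label=above:$z_1$] (z1\s) at (-0.9,0.4) {};
  \node[v,label=below:$z_2$] (z2\s) at (-0.9,-0.4) {};
  \node[v,label=left:$y_1$]  (y1\s) at (0.5,0.4) {};
  \node[v,label=left:$y_2$]  (y2\s) at (0.5,-0.4) {};
  \node[v,label=above:$u'$]  (p\s)  at (2.2,1.2) {};
  \node[v,label=below:$w'$]  (q\s)  at (2.2,-1.2) {};
  \node[b] (B\s) at (3.2,0) {};
  \draw (u\s)--(z1\s)--(z2\s)--(w\s)--(y2\s)--(y1\s)--(u\s);
  \draw (u\s)--(p\s)--(B\s)--(q\s)--(w\s);
  \draw[line width=1.8pt] (z1\s)--(-1.35,0.4) (z2\s)--(-1.35,-0.4)
                          (y1\s)--(0.95,0.4) (y2\s)--(0.95,-0.4);
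  \node at (1.1,-2.1) {(\s)};
 \end{scope}}
\node[b] (C) at (1.9,0) {};
\draw (pa)--(C)--(qa);
\draw (pb)--(qb);
\end{tikzpicture}
\caption{The set $S$ in Case 4.3, with $u'$ and $w'$ (a) nonadjacent and (b) adjacent. Thick edges are forced. Shaded discs are the components of $H-S$.}\label{fig:hex}
\end{figure}

\noindent{\bf Case 4.1.} One of $u',w'$ is a $2$-vertex. Its thread has two inner vertices, both outside $X$, and both branches clear them. So the forcing branch lowers $\mu$ by at least $2+4$. The deleting branch clears $X$ as well, and lowers $\mu$ by at least $8+4+4$. This gives $(6;16)$.

\medskip
From now on $u'$ and $w'$ are $3$-vertices. They are distinct, for otherwise the third edge at $u'$ would be a bridge. Thus $S$ has eight vertices, four of which are $3$-vertices, and clearing $S$ lowers $\mu$ by at least $8+4+8=20$.

\medskip\noindent{\bf Case 4.2.} $S$ is not tight, or some neighbor of $u'$ is a $2$-vertex. The forcing branch lowers $\mu$ by at least $4$. If $S$ is not tight, the deleting branch lowers it by at least $24$. Otherwise the deleting branch finishes $u'$ and hence the adjacent $2$-vertex, which lies outside $S$, so the decrease is at least $21$. This gives $(4;21)$.

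\medskip\noindent{\bf Case 4.3.} $S$ is tight, and all neighbors of $u'$ are $3$-vertices. A tour that uses $uu'$ and $ww'$ meets $X$ in one of the two perfect matchings
\[ \{z_1z_2,\ uy_1,\ wy_2\}\qquad\text{and}\qquad\{y_1y_2,\ uz_1,\ wz_2\}, \]
and it omits one of the two edges at $u'$ other than $uu'$. We split the forcing branch into four branches according to these two choices.

Each of the four finishes $u'$ and the vertices of $X$. It also finishes $w'$, because $w'$ lies on no cycle of $H-V(X)-u'$. Indeed, such a cycle would join $w'$ by two edges to one component $B$ of $H-S$. By tightness no other edge of $H$ leaves $B$, so $ww'$ would be a bridge. Hence these four branches clear $S$, as does the deleting branch.

Suppose that $u'$ and $w'$ are not adjacent. Then each of the four branches deletes an edge from $u'$ to a $3$-vertex outside $S$, and so clears that vertex too. The decrease is at least $9+4+4\lceil5/2\rceil=25$, and we get $(20;25;25;25;25)$.

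Suppose that $u'$ and $w'$ are adjacent. Two of the four branches keep the edge $u'w'$, and all their tours contain the path $uu'w'w$. Together with this path, either matching of $X$ forms two disjoint paths that cover $S$, one from $z_1$ to $z_2$ and one from $y_1$ to $y_2$. Exchanging the matchings therefore turns every tour of one branch into a tour of the other. Of these two branches we keep only the one with the cheaper matching, breaking a tie arbitrarily. Four branches remain in total, and we get $(20;20;20;20)$.

\subsection{Overall analysis}

\begin{theorem}\label{thm:main}
A deterministic polynomial-space algorithm solves TSP on $n$-vertex graphs of maximum degree $3$ in time $O^*(2^{3n/10})$, and hence in time $O^*(1.2312^n)$.
\end{theorem}

\begin{proof}
The cases above are exhaustive. If the instance has a tour, each branching keeps a cheapest tour in some branch. So the algorithm is correct.

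Consider the search tree whose nodes are the reduced instances that the algorithm visits. We show by induction from the leaves that a node of measure $\mu$ has at most $2^{\mu/10}$ leaves in its subtree. For a leaf this holds because $\mu\ge0$. Any other node branches with one of the good vectors $(a_1;\dots;a_k)$ in~\eqref{eq:good}, so its subtree has at most $\sum_i2^{(\mu-a_i)/10}\le2^{\mu/10}$ leaves. By~\eqref{eq:start}, the whole tree has at most $2^{(3n+4)/10}$ leaves.

Every branch decides an edge, so the depth is at most $3n/2$. The work at a node, including the choice of a case and the reduction of its at most five branches, is polynomial. A depth-first traversal therefore takes $O^*(2^{3n/10})$ time and polynomial space. Finally, $2^{3/10}<1.2312$.\qed
\end{proof}

\section{Concluding Remarks}

We have reproved the bound of Xiao and Nagamochi using one counting lemma for the cycle rank and one extremal argument. The proof also shows where the exponent comes from. Suppose we try to bound the number of leaves by $2^{\mu}$, with weight $a$ on the cycle rank and weight $b$ on each vertex. Our estimate for a thread with one inner vertex requires $2a+2b\ge1$, and the one for a $6$-cycle component requires $a+6b\ge1$. The resulting exponent per vertex is
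\[ \tfrac12a+b=\tfrac15(2a+2b)+\tfrac1{10}(a+6b)\ge\tfrac3{10}. \]
An improvement within this framework would therefore need a better treatment of one of these two configurations.

\end{document}
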